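\documentclass{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Cos}{Cos}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\OG}{\mathcal{OG}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Construction}{Construction}

\title{Vertex Stabilizers of Oriented Graphs of Arbitrary Valency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\OG(2d)$ be the family of pairs $(\Gamma,G)$ in which $\Gamma$ is a connected $G$-oriented ($G$-half-arc-transitive) graph of valency $2d$. Spiga has asked whether the exponent of a vertex stabilizer of a connected vertex-transitive graph is bounded in terms of the valency. We prove that this is so at every prime which divides the length of no orbit of the stabilizer on the neighbourhood. In $\OG(2d)$ this covers all primes not dividing $d$, whatever the local actions. For a large class of quasiprimitive local actions, including all $2$-transitive groups, all affine primitive groups and all groups of prime degree, we bound the whole exponent, the orders of the chief factors and the class of the Sylow subgroups. The main tool is a pushing up theorem for several local groups at once. The classification of finite simple groups is not used.
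\end{abstract}

\section{Introduction}
Graphs in this paper are finite and simple, and groups are finite except in Section~\ref{SecExamples}. A graph $\Gamma$ is \textit{$G$-oriented} if $G\le\Aut(\Gamma)$ is transitive on its vertices and edges and preserves an orientation of the edges. We write $\OG(2d)$ for the family of pairs $(\Gamma,G)$ with $\Gamma$ connected, $G$-oriented and of valency $2d\ge4$. The stabilizer $G_\alpha$ of a vertex then induces transitive groups $L_{in}$ and $L_{out}$ of degree $d$ on the in-neighbours and the out-neighbours of $\alpha$. These are the \textit{local actions}.

The family $\OG(4)$ has been analysed by normal quotient reduction, the basic pairs of quasiprimitive type in \cite{AAMPS} and those of biquasiprimitive type by Poznanovi\'c and Praeger \cite{PP}. Both analyses depend on a close knowledge of $G_\alpha$. Its order is unbounded, but it has class at most $2$ and exponent at most $4$ \cite{Gl,MN}. The theory behind this goes back to Sims \cite{Sims}, and it extends to cyclic local actions of prime degree \cite{Cu,Gl,PV}. For other local actions far less is known. The possible quasiprimitive pairs $L_{in},L_{out}$ were studied in \cite{GGLV}, but no bound on $|G_\alpha|$ of the kind conjectured by Weiss \cite{We} for undirected graphs can hold: every transitive group $L$ of degree $d$ occurs as the local action of $L\wr C_r$ on the lexicographic product $C_r[\overline{K_d}]$.

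What might survive from valency $4$ is the bound on the exponent. Spiga has asked whether, for all connected vertex-transitive graphs, the orders of the elements of a vertex stabilizer are bounded by a function of the valency (see \cite[Section 1]{PTV}). Outside the cases where $|G_\alpha|$ itself is bounded, positive answers are available for valency $3$ \cite{PTV} and for particular local actions, such as those above and those in \cite{Dj,SV}.

\bigskip

\noindent\textbf{Bounding the Exponent.} Our first theorem makes no assumption on the structure of the local action.

\begin{Theorem}\label{MainSylow}
There is a function $c$ with the following property. Let $\Gamma$ be a connected graph of valency $m$, let $G\le\Aut(\Gamma)$ be vertex-transitive, and let $p$ be a prime which divides the length of no $G_\alpha$-orbit on $\Gamma(\alpha)$. Then a Sylow $p$-subgroup of $G_\alpha$ has exponent and derived length at most $c(m)$.
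\end{Theorem}

No prime larger than the valency divides $|G_\alpha|$. So for $(\Gamma,G)\in\OG(2d)$, and equally for arc-transitive graphs of valency $d$, the part of the exponent of $G_\alpha$ which is prime to $d$ is bounded in terms of $d$. Our second theorem deals with the remaining primes as well, and shows that the picture in valency $4$ persists for a large class of local actions. Recall that a permutation group is \textit{quasiprimitive} if all of its nontrivial normal subgroups are transitive.

\begin{Theorem}\label{MainQP}
Suppose that $(\Gamma,G)\in\OG(2d)$ has quasiprimitive local actions, and that either
\begin{enumerate}[(i)]
\item the Fitting subgroup of a point stabilizer of $L_{out}$ has order prime to $d$, or
\item $L_{in}$ and $L_{out}$ are permutation isomorphic, and every automorphism of $L_{out}$ maps point stabilizers to point stabilizers.
\end{enumerate}
Then the exponent of $G_\alpha$, the orders of its chief factors and the classes of its nilpotent subgroups are bounded in terms of $d$. Moreover, at least one of the following holds:
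\begin{enumerate}[(a)]
\item $d=p^h$ for a prime $p$, the group $O_p(G_\alpha)$ has class at most $3$ and is transitive on the in-neighbours and on the out-neighbours of $\alpha$, and $G_\alpha/O_p(G_\alpha)$ lies in the variety generated by $\GL_h(p)$;
\item $G_\alpha$ has a normal subgroup, of order bounded in terms of $d$, which is transitive on the in-neighbours or on the out-neighbours of $\alpha$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{Cor}
The conclusions of Theorem~\ref{MainQP} hold if the local actions are $2$-transitive, or primitive of affine type. They hold for all pairs in $\OG(2d)$ if $d$ is prime.
\end{Corollary}

We do not settle Spiga's question in full: for general local actions, the primes excluded in Theorem~\ref{MainSylow} remain open.

Both theorems rest on Theorem~\ref{PushUp}, which is proved in Section~\ref{SecPush}. It belongs with the pushing up theorems of Baumann \cite{Ba}, Niles \cite{Ni}, Glauberman and Niles \cite{GN}, and Bundy, Hebbinghaus and Stellmacher \cite{BHS}. Those give precise information about one overgroup of a $p$-group, whereas we need a single characteristic subgroup which is normal in several overgroups of unknown structure. We look for it among the terms of a real filtration which maximizes a concave function. This idea is modelled on Kempf's optimal filtrations \cite{Ke} and the measuring argument of Chermak and Delgado \cite{CD}. In Section~\ref{SecSylow} we deduce Theorem~\ref{MainSylow}, and in Section~\ref{SecTwoTypes} we prove Theorem~\ref{MainQP}. In Section~\ref{SecExamples} we construct pairs which show that Theorem~\ref{MainQP} does not extend to regular local actions.

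\section{Preliminaries}
Groups act on the right. For a $p$-group $P$ we put $\ell(P)=\log_p|P|$, and we write $\Phi^r(P)$ for the $r$th iterated Frattini subgroup. This lies in every subgroup of index at most $p^r$. We use the basic theory of coprime action freely, along with two results found in \cite{Ro}. By Dietzmann's lemma, a conjugation-invariant set of $n$ elements of order at most $e$ generates a group of order at most $e^n$. By Schur's theorem, $|X'|$ is bounded in terms of $|X:Z(X)|$. We also recall that a finite group in the variety generated by a finite group $F$ is a section of a finite direct power of $F$. Hence its exponent, the orders of its chief factors and the classes of its nilpotent subgroups are at most $|F|$.

\subsection{$G$-oriented Graphs}\label{ssOriented}
For $(\Gamma,G)\in\OG(2d)$ we fix a $G$-invariant orientation and write $\Gamma_{in}(\alpha)$ and $\Gamma_{out}(\alpha)$ for the sets of in- and out-neighbours. An \textit{oriented $s$-arc} is a sequence $(\alpha_0,\dots,\alpha_s)$ with $\alpha_{i+1}\in\Gamma_{out}(\alpha_i)$ for all $i<s$. If $N_\alpha\unlhd G_\alpha$ and $\beta=\alpha^g$, then $N_\beta$ denotes $N_\alpha^g$.

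\begin{Lemma}\label{trivial}
Let $\Gamma$ be connected and $G$-vertex-transitive. Let $\Omega=\Gamma(\alpha)$, or let $\Gamma$ be $G$-oriented and $\Omega=\Gamma_{out}(\alpha)$.
\begin{enumerate}[(a)]
\item If $N\le G_\alpha$ and the $N_G(N)$-orbit of $\alpha$ contains $\Omega$, then $N=1$.
\item If $\Gamma$ is $G$-oriented, $N_\alpha\unlhd G_\alpha$, and $N_\alpha\le N_\beta$ for a neighbour $\beta$ of $\alpha$, then $N_\alpha=1$.
\end{enumerate}
\end{Lemma}
\begin{proof}
A finite connected vertex-transitive digraph is strongly connected. So in (a) the group $N_G(N)$ is vertex-transitive, and $N$ fixes every vertex. In (b) the two groups have equal orders, so they coincide and (a) applies.
\end{proof}

If a quasiprimitive group $L$ has $O_p(L)\ne1$, then $O_p(L)$ is elementary abelian and regular. A point stabilizer acts faithfully and irreducibly on it, and therefore has no nontrivial normal $p$-subgroup.

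\subsection{Filtrations}\label{ssFilt}
Following Lazard \cite{La}, but allowing real values and the value $0$, we call $w:T\to[0,\infty]$ a \textit{filtration} of the $p$-group $T$ if $w(g)=\infty$ exactly when $g=1$, and
\[ w(gh^{-1})\ge\min\{w(g),w(h)\},\qquad w([g,h])\ge w(g)+w(h). \]
Its finite values are its \textit{weights}. Its \textit{terms} are the normal subgroups $w[t]=\{g:w(g)\ge t\}$ and $w[t+]=\{g:w(g)>t\}$. We say that $w$ is \textit{capped} if $w[1+]=1$. Filtrations are given the topology of the maximum norm $\|\cdot\|$ on $T\setminus\{1\}$. A $T$-invariant filtration of a normal subgroup extends by zero to a filtration of $T$.

For a locally Lipschitz function $f$ with $f(0)=0$, and for normal subgroups $B\le A$ of $T$, put
\[ \langle f,w\rangle=\sum_tf(t)\,\ell(w[t]/w[t+])=\int_0^\infty f'(t)\,\ell(w[t])\,dt, \]
\[ \ex(w)=\langle (t-1)_+,w\rangle,\qquad \deg_{A/B}(w)=\int_0^\infty\ell\big((w[t]\cap A)B/B\big)\,dt. \]
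Thus $w$ is capped exactly when $\ex(w)=0$. For filtrations $w,w'$ and $0\le\theta\le1$, the \textit{mixture} $y=w*_\theta w'$ is defined by
\[ y[t]=\prod_{(1-\theta)a+\theta b\ge t}\big(w[a]\cap w'[b]\big)\qquad(a,b\ge0). \]
It is a filtration, since $[w[a]\cap w'[b],\,w[a']\cap w'[b']]\le w[a+a']\cap w'[b+b']$, and it is monotone in $w$ and in $w'$.

\begin{Lemma}\label{mix}
There is a finitely supported measure $\mu$ on $[0,\infty)^2$, with integer masses, such that $\mu([a,\infty)\times[b,\infty))=\ell(w[a]\cap w'[b])$. It depends weakly continuously on $(w,w')$, and the following hold for $y=w*_\theta w'$.
\begin{enumerate}[(a)]
\item $\langle f,y\rangle=\int f((1-\theta)a+\theta b)\,d\mu(a,b)$.
\item $w[t]\cap w'[t]\le y[t]\le w[t]w'[t]$ and $\|y-w\|\le\theta\|w'-w\|$. Also $\|w'-w\|$ is at most the largest value of $|a-b|$ on an atom of $\mu$.
\item If $B\le A$ are terms of both $w$ and $y$, then $\deg_{A/B}(y)=(1-\theta)\deg_{A/B}(w)+\theta\deg_{A/B}(w')$.
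\end{enumerate}
\end{Lemma}
\begin{proof}
Give $(a,b)$ the mass $\ell(w[a]\cap w'[b])-\ell\big((w[a+]\cap w'[b])(w[a]\cap w'[b+])\big)$. For an upward closed set $S$, let $T_S$ be the product of the groups $w[a]\cap w'[b]$ with $(a,b)\in S$. We claim that $\ell(T_S)=\mu(S)$. Only pairs of weights matter. Take the weights $a$ of $w$ in decreasing order, and adjoin $w[a]\cap w'[b]$, where $b$ is the least weight of $w'$ with $(a,b)\in S$, if there is one. This group meets the product of the earlier ones in $w[a+]\cap w'[b]$. So $\ell$ increases by $\mu(\{a\}\times[b,\infty))$, and the claim follows.

This gives the first assertion and (a). Continuity holds because a small change in $w$ does not change $w[t]$ when $t$ is not a weight. The first inclusions in (b) are clear. If $\|w'-w\|=D$, then $w[a]=w[a]\cap w'[a-D]\le y[a-\theta D]$ and $w[a]\cap w'[b]\le w[\max\{a,b-D\}]$, so $\|y-w\|\le\theta D$. If all atoms have $|a-b|\le D$, then $w[a]\le w'[a-D]$ and $w'[b]\le w[b-D]$ by comparing orders.

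In (c), the group $A$ is $T_S$ for a half-plane $S$ defined by $a$, and also for one defined by $(1-\theta)a+\theta b$. Their union gives $A$ too, so they contain the same atoms. The same holds for $B$. Restrict $\mu$ to the strip between the two vertical half-planes. The three degrees are then the integrals of $(1-\theta)a+\theta b$, of $a$ and of $b$.
\end{proof}

A set of filtrations, or of tuples of filtrations, is \textit{convex} if it is closed under mixtures. By Lemma~\ref{mix}(a), if $f$ is strictly concave then $\langle f,\cdot\rangle$, summed over the entries in the case of tuples, has a unique maximizer on each nonempty compact convex set. This maximizer is fixed by every automorphism which preserves the set.

\section{Pushing Up: several local groups at once.}\label{SecPush}
Let $T$ be a $p$-group, let $Q$ be a proper normal subgroup of index at most $q$, and let $R\le\Aut(Q)$. Let $B\le\Aut(Q)$ be generated by $R$ and the restrictions of those automorphisms of $T$ which normalize both $Q$ and $R$. We call $(Q,R)$ a \textit{$q$-pair} for $T$ if
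\begin{enumerate}
\item[(P1)] $R$ is generated by the $T$-conjugates of at most $q$ elements of order prime to $p$, which we call its \textit{generators}; and
\item[(P2)] for each $s\in T\setminus Q$, the group $R$ lies in a group generated by $\Inn(Q)$ and at most $q$ $B$-conjugates of the automorphism induced by $s$.
\end{enumerate}
A subgroup of $T$ is \textit{stable} for $(Q,R)$ if it is an $R$-invariant subgroup of $Q$. For a $B$-invariant section $P$ of $Q$, let $n(P)$ be the sum of $\ell(V)$ over the $B$-chief factors $V$ of $P$ on which $R$ acts nontrivially. Each $p'$-element $x\in R$ satisfies $|P:C_P(x)|\le p^{n(P)}$.

\begin{Theorem}\label{PushUp}
For all $q$ and $k$ there is an integer $c$ with the following property. Let $(Q_i,R_i)$, $1\le i\le k$, be $q$-pairs for a $p$-group $T$, and suppose that no nontrivial characteristic subgroup of $T$ is stable for all of them. Then
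\begin{enumerate}[(a)]
\item either $T=1$ or $n(Q_i)\le c$ for some $i$, and
\item $\Phi^c(T)=1$.
\end{enumerate}
\end{Theorem}

For the rest of the section we assume these hypotheses, with $T\ne1$, so that $k\ge1$. All constants, including those implied by $O(\cdot)$, depend only on $q$ and $k$.

We will choose an optimal capped filtration of $T$. If every $n(Q_i)$ is large, the elements outside the $Q_i$ have very small weights. We can then improve the filtration at many different scales, each time at the price of slightly exceeding the cap. The gains add up, while one correction removes all the excesses at once, and this contradicts optimality.

\subsection{The Optimal Filtration}
For probability measures $\nu_1,\dots,\nu_k$ on $[0,1]$ let
\[ f(t)=(k+2)t-\tfrac12t^2-\sum_i\int(t-r)_+\,d\nu_i(r). \]
This function is strictly concave, and its slope on $[0,1]$ lies between $1$ and $k+2$. Let $w$ and $u_i$ maximize $\langle f,\cdot\rangle$ among the capped filtrations of $T$ and of $Q_i$ respectively. Their terms are characteristic subgroups. Also $Z(T)\le w[1]$, since raising $Z(T)$ to weight $1$ leaves a filtration. Put
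\[ w_i=w|_{Q_i},\qquad \varepsilon_i=\max\{w(s):s\in T\setminus Q_i\},\qquad \kappa=(k+2)q,\qquad \Delta_i=2\kappa\varepsilon_i. \]
Extending $u_i$ by zero, we obtain
\begin{equation}\label{near}
\langle f,u_i\rangle\le\langle f,w\rangle\le\langle f,w_i\rangle+\kappa\varepsilon_i.
\end{equation}

\begin{Lemma}\label{choice}
The measures $\nu_i$ can be chosen so that, for all $i$,
\begin{enumerate}[(a)]
\item $\|w_i-u_i\|\le\Delta_i$, and
\item if $\varepsilon_i>0$, then $n(u_i[a]/u_i[b+])=O(1+(b-a)/\varepsilon_i)$ for all $a\le b$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $\mu_i$ be the measure of Lemma~\ref{mix} for $(w_i,u_i)$. Let $\tau_r(a,b)$ be $\min\{|r-a|,|r-b|\}$ if $r$ lies between $a$ and $b$, and $0$ otherwise. Put $\sigma_i(r)=\int\tau_r\,d\mu_i$. The mean of $(a-r)_+$ and $(b-r)_+$ exceeds $(\frac{a+b}2-r)_+$ by $\frac12\tau_r(a,b)$. Hence, by the optimality of $u_i$ and \eqref{near},
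\[ \tfrac12\int\sigma_i\,d\nu_i\le\langle f,w_i*_{1/2}u_i\rangle-\tfrac12\langle f,w_i\rangle-\tfrac12\langle f,u_i\rangle\le\tfrac12\kappa\varepsilon_i. \]
As unique maximizers, $w$ and $u_i$ depend continuously on $(\nu_1,\dots,\nu_k)$ in the weak topology. So $\sigma_i(r)$ is jointly continuous in $r$ and the measures. Apply the Kakutani--Fan--Glicksberg fixed point theorem \cite{Gli} to the correspondence which sends $(\nu_i)$ to the set of tuples $(\nu_i')$ with each $\nu_i'$ supported where $\sigma_i$ is largest. At a fixed point we have $\sigma_i(r)\le\kappa\varepsilon_i$ for all $i$ and $r$. Taking $r=(a+b)/2$ shows that every atom of $\mu_i$ has $|a-b|\le\Delta_i$, which proves (a).

For (b) we drop the index $i$. Let $S$ be an interval of length $\varepsilon$, and integrate $\sigma$ over the concentric interval of length $2\varepsilon$. Each unit of mass with $b\in S$ and $|a-b|\ge\varepsilon/2$ contributes at least $\varepsilon^2/16$. So there are at most $32\kappa$ such units.

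Choose $s\in T\setminus Q$ with $w(s)=\varepsilon$. In $u[b]/u[b+]$, let $A_\pm$ be the image of $u[b]\cap w[(b\pm\varepsilon/2)+]$. Then $[A_-,s]\le A_+$. So the sum of $\ell([V,s])$ over the $B$-chief factors $V$ of $u[b]/u[b+]$ is at most
\[ \ell(u[b]/u[b+])-\ell(A_-)+\ell(A_+)\le\mu\{(a,b):|a-b|\ge\varepsilon/2\}, \]
with $b$ fixed. If $R$ acts nontrivially on $V$, then $V=[V,R]$, and (P2) gives $\ell(V)\le q\,\ell([V,s])$. Thus the weights in $S$ contribute at most $32\kappa q$ to $n(Q)$.
\end{proof}

Fix these measures. By Lemma~\ref{choice}(b), Theorem~\ref{PushUp}(a) follows once we bound $\max_i\varepsilon_i$ below by a positive constant. \textit{We therefore suppose that all the $\varepsilon_i$ are sufficiently small, and seek a contradiction.}

Let $U=w[0+]$ and $I=\{i:\varepsilon_i>0\}$. If $i\notin I$, then $U\le Q_i$ and $w_i=u_i$, so $R_i$ preserves $U$ and $w|_U$. Let $\mathcal A\le\Aut(U)$ be induced by $\Aut(T)$ and these $R_i$. Our hypothesis gives:
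\begin{equation}\label{moved}
\parbox{0.82\textwidth}{if $1\ne N\le w[1/2]$ is $\mathcal A$-invariant, then $N$ is not $R_i$-invariant for some $i\in I$.}
\end{equation}
We write $w$ also for $w|_U$. It maximizes $\langle f,\cdot\rangle$ among the capped filtrations of $U$, because the maximizer there extends by zero to $T$. For a $T$-invariant filtration $y$ of $Q_i$, let $y^\flat$ be the restriction to $U$ of its extension by zero.

\subsection{Lowering and Raising Weights}
\begin{Lemma}\label{lower}
For each $i\in I$ there is a capped filtration $v_i$ of $Q_i$, with positive weights and invariant under $B_i$, such that
\begin{enumerate}[(a)]
\item $\|v_i-u_i\|\le2\Delta_i$,
\item $R_i$ centralizes $v_i[(1-\varepsilon_i/2q)+]$, and
\item $\langle f,v_i^\flat\rangle\ge\langle f,w\rangle-O(\varepsilon_i)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We drop the index $i$, except from $w_i$. The group $P=Q/u[\Delta+]$ has $n(P)=O(1)$. So a generator $x$ of $R$ acts on $P$ with bounded order and has boundedly many $P$-conjugates. By Dietzmann's lemma, $[P,x]$ has bounded order. It has at most $q$ conjugates under $T$, so $[P,R]$ has bounded order. As $u[\Delta+]\le U\cap Q$, the $B$-invariant group $\hat U=(U\cap Q)[Q,R]$ contains $U\cap Q$ with bounded index.

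Let $C$ be the largest normal subgroup of $Q$ centralized by $R$. Consider the capped filtrations $y$ of $Q$ with
\[ \|y-u\|\le\Delta,\qquad y[0+]\le\hat U,\qquad y[(1-\varepsilon/q)+]\le C. \]
By Lemma~\ref{mix}(b) they form a compact convex $B$-invariant set $\mathcal C$. Every $B$-conjugate of $w_i$ satisfies the first two conditions. Take $s\in T\setminus Q$ with $w(s)=\varepsilon$, and conjugates $s^{h_1},\dots,s^{h_q}$ as in (P2). Put $y_1=w_i^{h_1}$ and $y_r=y_{r-1}*_{1/r}w_i^{h_r}$. By induction on $r$,
\[ y_r[(1-\varepsilon/r)+]\le\bigcap_{j\le r}w_i[(1-\varepsilon)+]^{h_j}. \]
Now $s$ centralizes $w[(1-\varepsilon)+]$. So the group in (P2) acts as a $p$-group on $y_q[(1-\varepsilon/q)+]$, and $R$ acts trivially there. Thus $y_q\in\mathcal C$, and $\langle f,y_q\rangle\ge\langle f,w_i\rangle$ by concavity.

The maximizer $v$ of $\langle f,\cdot\rangle$ on $\mathcal C$ is $B$-invariant, and $\langle f,v\rangle\ge\langle f,w\rangle-\kappa\varepsilon$ by \eqref{near}. The index of $v[t]\cap U$ in $v[t]$ is bounded for $t>0$ and is $1$ for $t>2\Delta$. This gives (c). Finally, mix $v$ with a small proportion of the lower central filtration of $Q$, scaled so as to be capped. The weights become positive and (a)--(c) hold.
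\end{proof}

\begin{Lemma}\label{raise}
Let $14\max_i\Delta_i\le\lambda\le1/16$ and $W=w[1-3\lambda]/w[1-\lambda]$. For some $i\in I$ there is a $T$-invariant filtration $y\ge v_i$ of $Q_i$ such that
\begin{enumerate}[(a)]
\item for each $t$, either $y[t]=v_i[t]$ or $y[t]\le w[3/4]$,
\item $\ex(y)\le C_1\varepsilon_i$, and
\item $\deg_W(y^\flat)-\deg_W(v_i^\flat)\ge c_1\varepsilon_i$,
\end{enumerate}
where $C_1$ and $c_1$ are positive constants.
\end{Lemma}
\begin{proof}
Let $1-\frac52\lambda\le t\le1-\frac32\lambda$. By \eqref{moved}, $w[t]$ is not $R_i$-invariant for some $i\in I$. Since $v_i[t+3\Delta_i]\le w[t]\le v_i[t-3\Delta_i]$, some generator $x$ of $R_i$ acts nontrivially on $v_i[a]/v_i[a+]$ for a weight $a$ with $|a-t|\le3\Delta_i$. There are at most $kq$ choices of $(i,x)$. So for one of them at least $\lambda/(6kq\Delta_i)$ weights $a$ arise in this way as $t$ varies. Call these weights \textit{marked}, fix this choice, and drop the index $i$. Put $\eta=\varepsilon^2/\lambda$, so that $\eta\le\varepsilon\le\Delta$.

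The group $V=v[1-3\lambda]$ is abelian and lies in $w[3/4]$. We write it additively and put $V_t=V\cap v[t]$. Let $E_b\le\End(V)$ be spanned by the products $(g_1-1)\cdots(g_m-1)$ with $m\ge0$, $g_j\in Q$ and $\sum v(g_j)\ge b$. Then $V_aE_b\le V_{a+b}$, and $E_b=0$ for $b>3\lambda$. As the weights of $v$ are positive, $E_b$ changes at only finitely many $b$. If $x$ acts on an abelian $p$-group $M$, write $M=M^0\oplus M^1$, where $M^0=C_M(x)$ and $M^1=[M,x]$.

The graded ring $\bigoplus_bE_b/E_{b+}$ is generated by the image $L$ of $\bigoplus_bv[b]/v[b+]$ under $g\mapsto g-1$. Here $L$ is closed under ring commutators, and $[L^1,L^0]\le L^1$. By Lemmas~\ref{choice}(b) and \ref{lower}(a), $L^1$ is spanned by $r=O(\lambda/\varepsilon)$ homogeneous elements. Lift them to elements $\beta_j\in E^1_{b_j}$. Consider a product of homogeneous elements of $L^0\cup L^1$. If all its factors lie in $L^0$, then $x$ fixes it. Otherwise, by commuting a factor from $L^1$ to the right, we can write it as a sum of products which end in $L^1$. Downward induction on $b$ now gives
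\begin{equation}\label{pbw}
E_b=E_b^0+\sum_{j\le r}E_{b-b_j}\beta_j.
\end{equation}

Put $N_t=\sum_aV_a^1E_{t-a}$. Then $V^1_t\le N_t\le V_t$, the group $N_t$ is normal in $Q$, and $[N_t,v[b]]\le N_{t+b}$. Since $V^1E_b^0\le V^1$ and $V^0\beta_j\le V^1$, equation \eqref{pbw} yields
\[ N_{1-\eta}\le V^1_{1-\eta}+\sum_{j\le r}V^1_{1-\eta-b_j}\beta_j. \]
The map $\beta_j$ annihilates the elements of weight greater than $1-b_j$. So each of the $r+1$ summands has bounded order, by Lemma~\ref{choice}(b) again. Hence $\ell(N_{1-\eta})=O(\lambda/\varepsilon)$.

Let $y[t]$ be the product of $v[t]$ and the at most $q$ conjugates of $N_{t-\eta}$ under $T$. As $V$ is abelian, this defines a $T$-invariant filtration, and $v\le y\le v+\eta$. We have $y[t]=v[t]$ for $t\le1-3\lambda$ and $y[t]\le V$ otherwise, which gives (a). Also $\ex(y)\le\eta q\,\ell(N_{1-\eta})=O(\varepsilon)$, which gives (b).

If $a$ is marked and $a<t\le a+\eta$, then $w[1-\lambda]\le v[t]\le y[t]\le w[1-3\lambda]$ and $v[t-\eta]\le V$, because $7\Delta\le\lambda/2$. Moreover $\ell(y[t]/v[t])\ge\ell(V^1_{t-\eta}/V^1_t)$, and this is at least the number of marked weights in $[t-\eta,t)$. Integrating over $t$, we find that the difference in (c) is at least $\eta\lambda/(6kq\Delta)=\varepsilon/(12kq\kappa)$.
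\end{proof}

\subsection{Proof of Theorem~\ref{PushUp}}
\begin{proof}[Proof of part (a)]
Choose $\gamma>0$ such that distinct weights of $w$ differ by more than $2\gamma$. Let $\mathcal N$ be the compact convex set of filtrations $y$ of $U$ with $\|y-w\|\le\gamma$. Every term of $w|_U$ is a term of each $y\in\mathcal N$, and $y[1+]\le w[1]$. Let $A=w[3/4]$, an abelian group.

We first observe that for all sufficiently small $\delta>0$ there is a capped $z\in\mathcal N$ such that
\begin{equation}\label{z}
\langle f,z\rangle\ge\langle f,w\rangle-O(\delta),\quad\text{and $R_i$ centralizes $z[(1-\delta)+]$ for all $i\in I$.}
\end{equation}
Indeed, start with $w$ and mix it in turn with each $v_i^\flat$, $i\in I$, in the proportion $\theta_i=4q\delta/\varepsilon_i$. The inequality follows from Lemma~\ref{lower}(c). If $a,b\le1$ and $(1-\theta)a+\theta b>1-\delta'$, then $a>1-\delta'/(1-\theta)$ and $b>1-\delta'/\theta$. So $z[(1-\delta)+]\le v_i[(1-2\delta/\theta_i)+]$ as soon as $\prod(1-\theta_i)\ge1/2$, and Lemma~\ref{lower}(b) applies.

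Let $J$ be a constant, chosen below. As the $\varepsilon_i$ are small, we may apply Lemma~\ref{raise} with $kJ$ different powers of $1/4$ as $\lambda$. For $J$ of these we obtain the same index $i$. Denote the resulting filtrations by $y^{(1)},\dots,y^{(J)}$ and the sections by $W_1,\dots,W_J$. These sections belong to disjoint intervals of weights. For small $\theta>0$, put $\delta=C_1\theta\varepsilon_i$ and
\begin{equation}\label{start}
y_0=w*_\theta v_i^\flat,\qquad y_j=w*_\theta(y^{(j)})^\flat\quad(1\le j\le J).
\end{equation}
Fix $\theta$ so small that these lie in $\mathcal N$ and that $z$ exists. There is a constant $C_2>0$, independent of $J$, such that $\langle f,y_0\rangle$ and $\langle f,z\rangle$ are at least $\langle f,w\rangle-C_2\delta$. We take $J\ge3C_1C_2/c_1$.

For $0\le\rho\le\frac12$ let $\mathcal T_\rho$ be the set of all tuples $(y_0,\dots,y_J)\in\mathcal N^{J+1}$ such that
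\begin{enumerate}
\item[(T1)] $y_0$ is capped and $\langle f,y_0\rangle\ge\langle f,w\rangle-C_2\delta$;
\item[(T2)] $y_j\ge y_0$ for all $j$, with equality outside $A$;
\item[(T3)] $\sum_{j\ge1}\big(\deg_{W_j}(y_j)-\deg_{W_j}(y_0)\big)\ge3(1-\rho)C_2\delta$;
\item[(T4)] $\ex(y_j)\le(1-2\rho)\delta$ for all $j$.
\end{enumerate}
In $\mathcal N$, the equality in (T2) says that each $y_j[t]$ either equals $y_0[t]$ or lies in $A$. Equivalently, $y_j[t]\le y_0[t]A$ for all $t$. So (T2) is preserved by mixtures. With Lemma~\ref{mix}, this shows that $\mathcal T_\rho$ is compact, convex and $\mathcal A$-invariant. In the same way, Lemmas~\ref{mix} and \ref{raise} show that the tuple \eqref{start} lies in $\mathcal T_0$.

By compactness there is a largest $\rho$ with $\mathcal T_\rho\neq\emptyset$. Suppose that $\rho<\frac12$. By the last paragraph of Subsection~\ref{ssFilt}, $\mathcal T_\rho$ contains an $\mathcal A$-invariant tuple $(y_j)$. Put $y_j'=y_j*_\xi z$ for a small $\xi>0$, and $\rho'=\rho+\xi(1-\rho)$. The new tuple satisfies (T1)--(T3) for $\rho'$. If $y_j$ is capped then so is $y'_j$. Otherwise $y_j[1+]$ is a nontrivial $\mathcal A$-invariant subgroup of $w[1]$, and by \eqref{moved} and \eqref{z} it is not contained in $z[(1-\delta)+]$. So the measure $\mu$ of $(y_j,z)$ has an atom with $a>1$ and $b\le1-\delta$. For small $\xi$, Lemma~\ref{mix}(a) gives
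\[ \ex(y_j')=(1-\xi)\ex(y_j)-\xi\int_{a>1}(1-b)\,d\mu\le(1-\xi)(1-2\rho)\delta-\xi\delta=(1-2\rho')\delta. \]
Hence $\mathcal T_{\rho'}\ne\emptyset$, contrary to the choice of $\rho$.

So there is a tuple $(y_j)\in\mathcal T_{1/2}$, and all its entries are capped. Put $y[t]=\prod_jy_j[t]$. Since $y_j[t]=y_0[t](y_j[t]\cap A)$ and $A$ is abelian, we have $[y_j[a],y_l[b]]\le y_j[a+b]\,y_l[a+b]$. Thus $y$ is a capped filtration of $U$. As $f'\ge1$ and the $W_j$ belong to disjoint intervals,
\[ \langle f,y\rangle-\langle f,y_0\rangle\ge\int_0^1\ell(y[t]/y_0[t])\,dt\ge\sum_{j\ge1}\big(\deg_{W_j}(y)-\deg_{W_j}(y_0)\big)\ge\tfrac32C_2\delta. \]
By (T1) we have $\langle f,y\rangle>\langle f,w\rangle$, which is the required contradiction.
\end{proof}

\begin{proof}[Proof of part (b)]
We use induction on $k$; if $k=0$ then $T=1$. By (a) we may assume that $n(Q_k)$ is bounded. The centralizer in $Q_k$ of each $p'$-element of $R_k$ then has bounded index in $T$. So for some bounded $r$, the group $\Phi^r(T)$ lies in $Q_k$ and is centralized by $R_k$. Let $N$ be the largest characteristic subgroup of $T$ which is stable for the first $k-1$ pairs. Then $\Phi^r(N)$ is characteristic in $T$ and stable for all $k$ pairs, so it is trivial. The first $k-1$ pairs induce $q$-pairs for $T/N$, for which no nontrivial characteristic subgroup is stable. The result follows by applying the induction hypothesis to $T/N$.
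\end{proof}

\section{Vertex Stabilizers: restricting the Sylow subgroups.}\label{SecSylow}
We now produce $q$-pairs from a graph. Let $\Gamma$, $G$ and $\Omega$ be as in Lemma~\ref{trivial}, let $K$ be the kernel of $G_\alpha$ on $\Omega$, and let $T$ be a Sylow $p$-subgroup of $G_\alpha$.

\begin{Lemma}\label{pairs}
Let $T\le H\le N_{G_\alpha}(T\cap K)$, suppose that all $H$-orbits on $\Omega$ have length prime to $p$, and let $q=|\Omega|!$. There are at most $q$ subgroups $H_i$ with $T\le H_i\le H$ and $O^p(H_i)\not\le K$ such that the following holds. If $Q_i=O_p(H_i)$ and $R_i$ is the group induced on $Q_i$ by $O^p(H_i)$, then each $(Q_i,R_i)$ is a $q$-pair for $T$, and no nontrivial characteristic subgroup of $T$ is stable for all of them.
\end{Lemma}
\begin{proof}
By induction on $|H|$, the group $H$ is generated by $N_H(T)$ and its minimal parabolic subgroups. These are the subgroups $X\ge T$ in which $T$ is not normal and lies in a unique maximal subgroup $X_0$. Starting with $N_H(T)$, adjoin such subgroups $H_i$ one at a time, each enlarging the group induced on $\Omega$, until this group is $H^\Omega$. At most $q$ are needed, and $O^p(H_i)\not\le K$.

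Let $X$ be one of the $H_i$. Then $Q=O_p(X)$ contains $T\cap K$, so $1<|T:Q|\le q$. If $x\in X\setminus X_0$, then $X=\langle x^T\rangle T$, so $\langle x^T\rangle$ is normal in $X$ and contains $O^p(X)$. Since $X=O^p(X)T$, we may take $x$ to be a $p'$-element, and this gives (P1). Let $s\in T\setminus Q$ and $N=\langle s^X\rangle$. Then $T\cap N$ is not normal in $X$, so its normalizer lies in $X_0$. By the Frattini argument, $N\not\le X_0$. So we may also take $x$ to be a conjugate of $s$, and this gives (P2).

Each $H$-orbit on $\Omega$ contains a point $\beta$ fixed by $T$. As $T$ is a Sylow subgroup of $G_\beta$, some element of $N_G(T)$ maps $\alpha$ to $\beta$. A characteristic subgroup of $T$ which is stable for all the pairs is normalized by $N_G(T)$ and by each $H_i$. It is therefore trivial by Lemma~\ref{trivial}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainSylow}]
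Take $\Omega=\Gamma(\alpha)$ and $H=N_{G_\alpha}(T\cap K)$. By the Frattini argument, $G_\alpha=HK$. So Lemma~\ref{pairs} applies, and Theorem~\ref{PushUp}(b) gives $\Phi^c(T)=1$ with $c$ bounded in terms of $m$. If $T\ne1$ then $p\le m$, and the theorem follows.
\end{proof}

\section{Locally Quasiprimitive Pairs: two types.}\label{SecTwoTypes}
In this section $(\Gamma,G)\in\OG(2d)$ has quasiprimitive local actions, $\beta\in\Gamma_{out}(\alpha)$, and $K$ is the kernel of $G_\alpha$ on $\Gamma_{out}(\alpha)$. The word `bounded' means bounded in terms of $d$. The two types in Theorem~\ref{MainQP} arise according to whether or not the Fitting subgroup $F(G_\alpha)$ moves a neighbour of $\alpha$. For the first type we adapt the commutator calculations of Sims, Glauberman and Currano \cite{Sims,Gl,Cu}, with irreducible modules in place of groups of order $p$.

\begin{Proposition}\label{typeA}
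If $P_\alpha=O_p(G_\alpha)$ moves a neighbour of $\alpha$, then case (a) and the bounds of Theorem~\ref{MainQP} hold.
\end{Proposition}
\begin{proof}
Write $P=P_\alpha$. Reversing the orientation if necessary, we may assume that $P\not\le K$. By Subsection~\ref{ssOriented}, $d=p^h$ and $O_p(G_{\alpha\beta})\le K$. So $O_p(G_{\alpha\beta})=P\cap G_\beta$, which has index $d$ in $P$. This group contains $P_\beta\cap G_\alpha$, which has index at most $d$ in $P_\beta$. Hence $P_\alpha\cap G_\beta=P_\beta\cap G_\alpha$, and $P$ is also transitive on $\Gamma_{in}(\alpha)$. The situation is now symmetric in the two orientations.

Let $\mathfrak V$ be the variety generated by $\GL_h(p)$, with verbal subgroups $\mathfrak V(\cdot)$. Put $N_\alpha=\mathfrak V(G_\alpha)P=\mathfrak V(G_{\alpha\beta})P$. As $\mathfrak V(G_{\alpha\beta})\le K$, we have $O^p(N_\alpha)\le N_\alpha\cap K\le N_\beta$. So $O^p(N_\alpha)\le O^p(N_\beta)$, and Lemma~\ref{trivial}(b) gives $N_\alpha=P$. Thus $G_\alpha/P\in\mathfrak V$.

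\textit{A factorization of $P$.} Choose $g\in G$ with $\alpha^g=\beta$, and put $\alpha_i=\alpha^{g^i}$. Let $G(i,j)$ be the stabilizer of $(\alpha_i,\dots,\alpha_j)$. The group $P(i,j)=P_{\alpha_l}\cap G(i,j)$ is the same for all $l$ with $i\le l\le j$. Let $n$ be largest such that $P$ is transitive on the oriented $n$-arcs starting at $\alpha$. Comparing indices gives $G_{\alpha_l}=P_{\alpha_l}G(i,j)$ when $j-i\le n$. So the group induced by $P(0,n)$ on $\Gamma_{out}(\alpha_n)$ is normal in the local action. It is intransitive, hence trivial, and so $P(0,n)=P(1,n+1)$. The same applies to every extension of every oriented $n$-arc. Hence $P(0,n)$ fixes all vertices and is trivial.

For $-1\le b-a<n$ put $X[a,b]=P(b-n+1,a)$, a group of order $d^{\,b-a+1}$, and put $X_a=X[a,a]$. Then $P=X[0,n-1]$, and conjugation by $g$ increases indices by $1$. The kernel of $X[a,b]$ on $\Gamma_{out}(\alpha_a)$ is $X[a+1,b]$, and the elementary abelian group $X_a$ is a complement to it. The symmetric statement holds for $X[a,b-1]$ and $X_b$. Thus $X[a,b]=X_a\cdots X_b$, with unique factorization. For $a\le c\le b$, the group $G(c-n+1,c)$ normalizes $X[a,b]$ and acts irreducibly on $X_c\cong X[c,b]/X[c+1,b]$.

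\textit{The class of $P$.} Suppose that $P$ is nonabelian, and let $e>0$ be least with $[X_0,X_e]\ne1$. The group $C_{X_a}(X_{a+e})=X_a\cap Z(X[a,a+e])$ is trivial by irreducibility. If $n\ge2e$, it follows that the centre of $X[0,2e-1]$ lies in $X[e,2e-1]$. By symmetry it also lies in $X[0,e-1]$, which is absurd. So $r=n-e$ satisfies $1\le r<e$.

Now $P$ is the product of the abelian groups $X=X[0,e-1]$ and $Y=X[r,n-1]$, so it is metabelian by It\^o's theorem \cite{It}. The group $Z=X\cap Y$ is central. For $y'\in P$ the map $c\mapsto[c,y']$ is an endomorphism of $P'$ which commutes with conjugation, and expanding $[x,yy']=[x,y'y]$ gives
\begin{equation}\label{swap}
[x,y,y']=[x,y',y]\qquad(x\in P,\ y,y'\in Y).
\end{equation}
For $1\ne D\le P$ let $\lambda(D)$ be the largest $c$ with $D\le X[c,n-1]$. If $c<r$ then $X_{e+c}$ centralizes $X[c+1,n-1]$. So $\lambda(D)=c<r$ implies $[D,X_{e+c}]\ne1$, and $C_P(Y)=Y$. For $0\le s<r$ let $D_s=X[0,e+s]'$. It is the normal closure in $X[0,e+s]$ of the commutators $[x,y]$ with $x\in X_a$, $y\in X_b$ and $e\le a+e\le b\le e+s$.

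Since $X_e$ centralizes $P'\le X[1,n-1]$, equation \eqref{swap} shows that $D_0$ centralizes $Y$. So $D_0\le Y$, and by symmetry $D_0\le X[r,e-r]$. Thus $C_a=[X_a,X_{e+a}]=D_0^{g^a}$ lies in $Z$ for $0\le a<r$. Let $t\ge1$ be least with $D_t\not\le Y$, and put $t=r$ if there is no such index. For $c<t$, equation \eqref{swap} and the inclusion $D_c\le Y$ show that $X_{e+c}$ centralizes $P'$. Hence $\lambda(P')\ge t$.

We claim that $2t\ge r$. Suppose not. The generating commutators of $D_t$ lie in $Y$, by the minimality of $t$, except possibly for those with $(a,b)=(0,e+t)$. For these, \eqref{swap} gives $[x,y,y']\in[P',X_{e+t}]\le C_t$. Hence $[D_t,Y]\le C_t$. Let $j=\lambda(D_t)<r$. By irreducibility, $D_tX[j+1,e+t]=X[j,e+t]$, so $C_j=[D_t,X_{e+j}]\le C_t$. These two groups have the same order, and $\lambda(C_a)=\lambda(C_0)+a$. Hence $j=t$.

It follows that $W=X[t,e+2t]$ is generated by $D_t$ and $X_{t+1},\dots,X_{e+2t}$. Each commutator of these generators lies in $X[t,e+2t-1]'$, in $X[t+1,e+2t]'$ or in $[D_t,Y]$. So it lies in the normal subgroup $C_{P'}(Y)$, and $W'\le Y$. But $W'=D_t^{g^t}$ has $\lambda(W')=2t<r$. This proves the claim.

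By the claim and symmetry, $D_s\le X[r,e+s-r]$ for $s<r/2$. With $c=\lceil r/2\rceil$ we obtain $[P',Y]\le X[c,n-1]'\le Z$, and symmetrically $[P',X]\le Z$. So $P$ has class at most $3$.

\textit{The bounds.} As $P$ is generated by elements of order $p$, its exponent divides $p^3$. For $0\le c<n$ the image of $X_c$ in $P/P'$ is invariant under $P\,G(c-n+1,c)=G_\alpha$. Hence each lower central factor of $P$ is a sum of $G_\alpha$-submodules of dimension at most $h^3$. So the chief factors within $P$ are bounded, and $P$ lies in a bounded term of the upper central series of a Sylow $p$-subgroup. Since $G_\alpha/P\in\mathfrak V$, the bounds follow.
\end{proof}

\begin{Proposition}\label{typeB}
If $F(G_\alpha)$ fixes $\Gamma(\alpha)$ pointwise, and (i) or (ii) of Theorem~\ref{MainQP} holds, then case (b) of that theorem holds.
\end{Proposition}
\begin{proof}
It suffices to find a normal subgroup of bounded order which moves a neighbour of $\alpha$. Suppose first that $F(G_\alpha)=1$, and let $S_\alpha$ be the socle of $G_\alpha$. A minimal normal subgroup which moves a neighbour has order at most $d!$, so we may assume that $S_\alpha$ fixes $\Gamma(\alpha)$ pointwise. By Lemma~\ref{trivial}(b), some simple factor $D$ of $S_\beta$ is not contained in $S_\alpha$. As $D$ is subnormal in $G_{\alpha\beta}$, it is not contained in $K$, and so it centralizes $K$. Thus $C_{G_\alpha}(K)'$ contains $D$, and it has bounded order by Schur's theorem.

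Now suppose that $P=P_\alpha=O_p(G_\alpha)\ne1$. The group $P_\beta$ is normal in $G_{\alpha\beta}$, so $[P_\beta,K]\le P_\beta\cap K\le P$. By Lemma~\ref{trivial}(b), $P_\beta\not\le K$. So a point stabilizer of $L_{out}$ has a nontrivial normal $p$-subgroup, and $O_p(L_{out})=1$. Let $M$ be generated by $P$ and the at most $d$ conjugates of $P_\beta$ in $G_\alpha$. Then $[M,K]\le P$, and $M/P$ has bounded order by Dietzmann's lemma. Both $M$ and $O^p(M)$ are transitive on $\Gamma_{out}(\alpha)$. By the Schur--Zassenhaus theorem, the $p'$-elements in any one coset of $P$ are conjugate under $P$.

We will find a $p'$-element $x\in M\setminus K$ with $|P:C_P(x)|$ bounded. Such an element has bounded order and boundedly many $G_\alpha$-conjugates, so its normal closure is the subgroup required.

Assume (i). Then $p\nmid d$. Let $T$ be a Sylow $p$-subgroup of $G_\alpha$. Lemma~\ref{pairs} applies with $\Omega=\Gamma_{out}(\alpha)$ and $H=MT$. By Theorem~\ref{PushUp}(a), some $n(Q_i)$ is bounded. Since $P\le Q_i$ and $O^p(H_i)\le M$, any $p'$-element of $H_i\setminus K$ will serve as $x$.

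Assume (ii). Call $j$ \textit{full} if $G$ is transitive on oriented $j$-arcs and the stabilizer $Y$ of such an arc $(\alpha_0,\dots,\alpha_j)$ induces the whole local actions on $\Gamma_{in}(\alpha_0)$ and $\Gamma_{out}(\alpha_j)$. The two kernels of $Y$ then have the same order. If they differ, each is transitive on the other set, and so $j+1$ is full. Since $0$ is full and $G$ is finite, there is a $j$ such that $0,\dots,j$ are full and the kernels for $j$ coincide. By (ii), the stabilizer $X$ in $Y$ of a vertex $\alpha_{-1}\in\Gamma_{in}(\alpha_0)$ is also the stabilizer of some $\alpha_{j+1}\in\Gamma_{out}(\alpha_j)$. So $X$ is normalized by an element $g$ which maps $(\alpha_{-1},\dots,\alpha_j)$ to $(\alpha_0,\dots,\alpha_{j+1})$. We may take $(\alpha_j,\alpha_{j+1})=(\alpha,\beta)$. Since $O_p(L_{in})=1$ and $0,\dots,j$ are full, $P$ fixes $\alpha_{j-1},\dots,\alpha_{-1}$ in turn. Thus $T=O_p(X)$ contains $P$ and $P^g=P_\beta$.

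The group $Q=T\cap K$ is a proper subgroup of $T$, normalized by $M$ and $X$. Let $R$ be the group induced on it by $O^p(M)$. Then (P1) holds with bounded $q$, since $M$ has boundedly many $P$-classes of $p'$-elements. Let $s\in T\setminus Q$, and let $N$ be its normal closure in $O^p(M)X$. The latter group induces $L_{out}$, so $N$ is transitive on $\Gamma_{out}(\alpha)$. Hence $M\le NT$ and $O^p(M)\le N$. As $N\le MT$ and $|MT:Q|$ is bounded, (P2) holds with bounded $q$. A stable characteristic subgroup of $T$ is normalized by $g$ and $O^p(M)$, so it is trivial by Lemma~\ref{trivial}(a). By Theorem~\ref{PushUp}(a), any $p'$-element of $M\setminus K$ will serve as $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainQP}]
By Propositions~\ref{typeA} and \ref{typeB}, it remains to derive the bounds in case (b). Reversing the orientation if necessary, we have $G_\alpha=RG_{\alpha\beta}$ with $R$ normal and of bounded order. Let $\mathfrak V$ be the variety generated by $R\rtimes\Aut(R)$, and put $N=\mathfrak V(G_{\alpha\beta})$. Then $N$ centralizes $R$, so it is normal in $G_\alpha$. The group $G_\alpha/N$ is an image of $R\rtimes(G_{\alpha\beta}/N)$, which embeds in $(R\rtimes\Aut(R))\times G_{\alpha\beta}/N$. Hence $\mathfrak V(G_\alpha)\le N\le\mathfrak V(G_\beta)$. By Lemma~\ref{trivial}(b), $G_\alpha\in\mathfrak V$.
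\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
In each case the local actions are primitive, and we check (i). In a $2$-transitive group, a normal $p$-subgroup of a point stabilizer has orbits of equal length on the other $d-1$ points, so it is trivial unless $p\mid d-1$. The affine case was noted in Subsection~\ref{ssOriented}. If $d$ is prime, it does not divide the order of a point stabilizer.
\end{proof}

\section{Constructing Examples}\label{SecExamples}
In an arc-transitive graph, a regular local action forces the stabilizer to have order equal to the valency. For oriented graphs it does not even bound the class.

\begin{Construction}\label{Con}
Let $m\ge2$, let $V$ be the group of functions $\mathbb F_2^m\to\mathbb F_2$, and let $H=V\rtimes W$, where $W=\mathbb F_2^m$ acts by translation. Write $x_1,\dots,x_m$ for the coordinate functions. Let $V_i$ consist of the functions which sum to $0$ on each of the hyperplanes $x_i=0$ and $x_i=1$. Let $W_i\le W$ be the kernel of $x_i$, and put $A_i=V_i\rtimes W_i$.

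Identify $f\in V$ with the pair $(f_0,f_1)$ of its restrictions to $x_1=0$ and $x_1=1$. Define $\varphi:A_1\to A_m$ by first applying $(f_0,f_1)\mapsto(f_0+f_1,f_1)$ to $V_1$ while fixing $W_1$, and then renaming each $x_i$ as $x_{i-1}$, with indices modulo $m$. The HNN extension $\langle H,g\mid a^g=a^\varphi\ (a\in A_1)\rangle$ is virtually free, and so residually finite. Let $G$ be a finite quotient of it in which $H$ embeds, $H\cap H^g=A_m$ and $g^{-1}\notin HgH$. Let $\Gamma=\Cos(G,H,g)$ be the graph on the right cosets of $H$ whose edges are the images of $\{H,Hg\}$ under $G$.
\end{Construction}

\begin{Lemma}
For $\Gamma,G$ as in Construction~\ref{Con}, $(\Gamma,G)\in\OG(16)$, both local actions are regular dihedral groups of order $8$, and the vertex stabilizer has class at least $m+1$.
\end{Lemma}
\begin{proof}
Each $A_i$ is normal in $H$, with quotient $C_2\wr C_2$. The core $N$ of $H$ in $G$ is a $\varphi$-invariant subgroup of $A_1$ which is normal in $H$. If $N\ne1$, then it contains $Z(H)$, which is generated by the constant function $1$. Repeated application of $\varphi$ takes this function to $x_m$, to $x_{m-1}x_m$, and eventually to $x_2\cdots x_m\notin V_1$. Hence $N=1$ and $G$ is faithful on $V\Gamma$. The graph is connected since $G=\langle H,g\rangle$, and it is $G$-oriented since $g^{-1}\notin HgH$. The local actions are those of $H$ on the cosets of $A_1$ and of $A_m$. Finally, the iterated commutator of $x_1\cdots x_m$ with the $m$ standard basis vectors of $W$ is the constant function $1$.
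\end{proof}

The stabilizers in Construction~\ref{Con} have exponent $4$, so they are consistent with a positive answer to Spiga's question. After Theorem~\ref{MainSylow}, what is left of that question for $\OG(2d)$ is to decide whether the Sylow $p$-subgroups have bounded exponent when $p$ divides $d$.

\end{document}
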